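\documentclass[11pt,leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}_2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On large deviations for Ginibre matrices\\ with a Hermitian deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The full large deviation principle at speed $n^2$ is established for the eigenvalues of the sum of a deterministic Hermitian matrix and a complex Ginibre or elliptic Gaussian matrix. The rate function is expressed through logarithmic energy, a quadratic transport cost and the limit of spherical integrals. The proof rests on a relative entropy representation for Coulomb gases whose particles are tied to random centres. As applications, we show that the rate function has a unique zero and obtain an exact identity in law for the real parts of the eigenvalues.
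\end{abstract}

\section{Introduction}

A deformed elliptic Ginibre matrix is a random $n\times n$ matrix
\begin{equation}\label{EqModel}
X_n=A_n+\sqrt a\,W_n+i\sqrt b\,W_n',
\end{equation}
where $A_n$ is deterministic, $a,b\ge0$, and $W_n$, $W_n'$ are independent GUE matrices, that is, Hermitian matrices with density proportional to $\exp(-\frac n2\Tr W^2)$. For $a=b=\frac12$ the noise is a complex Ginibre matrix. For $a=0$ and Hermitian $A_n$ one has, after a rotation of the plane, the standard model for resonances in chaotic scattering. We are interested in the probability that the empirical measure $\mu_n$ of the eigenvalues of $X_n$ stays at a distance of order one from its limit.

Let us fix the terminology. Random variables $Y_n$ with values in a Polish space $\mathcal X$ satisfy the \emph{large deviation principle} at speed $n^2$ with rate function $I$ if
\[
\liminf_{n\to\infty}\frac1{n^2}\log\Prb(Y_n\in O)\ge-\inf_OI,\qquad
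\limsup_{n\to\infty}\frac1{n^2}\log\Prb(Y_n\in C)\le-\inf_CI
\]
for open sets $O$ and closed sets $C$. We call $I\colon\mathcal X\to[0,\infty]$ \emph{good} if it has compact sublevel sets. For good $I$, the two bounds are equivalent to the \emph{Laplace principle}
\[
\lim_{n\to\infty}-\frac1{n^2}\log\E\bigl[e^{-n^2F(Y_n)}\bigr]=\inf_{\mathcal X}\{I+F\},\qquad F\in\mathbf C_b(\mathcal X);
\]
see Section~1.2 in \citet{DE}. The speed is $n^2$ throughout.

Large deviations of $\mu_n$ are understood in two situations. If $A_n=0$, the eigenvalues form a Coulomb gas. In the Ginibre case the rate function is then
\[
\EE(\mu)+\int|z|^2d\mu-\frac34,\qquad \EE(\mu)\doteq-\iint\log|z-z'|\,d\mu(z)d\mu(z');
\]
see \citet{PH} and, for real entries, \citet{BZ}. If $A_n$ is Hermitian and $b=0$, the eigenvalues follow Dyson's Brownian motion, and the large deviation principle is due to \citet{GZ02}. Neither method applies directly when a deformation and non-Hermitian noise are both present. The joint density is no longer that of a Coulomb gas in an external field, and the motion of the eigenvalues under matrix Brownian motion involves the eigenvectors \citep{BD}.

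What is known in that case concerns the limit of $\mu_n$. \citet{Sn} proved convergence to a Brown measure. For Hermitian $A_n$ this measure was computed by \citet{HZ}, \citet{HH} and \citet{Ho} for circular, imaginary and elliptic noise, respectively. Recent work on related models treats convergence to the Brown measure for polynomials in GUE matrices \citep{CKMYZ} and large deviations of extreme eigenvalues \citep{GHR,Han}. To our knowledge, the large deviation principle for $\mu_n$ has not been obtained for $b>0$ and any deformation with a non-degenerate limiting spectrum.

In this paper, we prove it for all $a,b$ and all bounded Hermitian deformations whose spectral measures converge, say to $\alpha$. In the Ginibre case the rate function is
\begin{equation}\label{EqIntroRate}
I(\mu)=\EE(\mu)+\inf_{\nu}\Bigl\{\WW^2(\mu,\nu)+S_\alpha(\nu)+\tfrac12\bigl(m_2(\alpha)-m_2(\nu)\bigr)\Bigr\}-\frac34 .
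\end{equation}
Here $\nu$ runs over probability measures on the real line, $\WW$ is the quadratic Wasserstein distance in $\C$, and $m_2$ is the second moment. The functional $S_\alpha$, defined in \eqref{EqSalpha}, is the rate function of \citet{BGH} for the diagonal of a randomly rotated copy of $A_n$. For non-Hermitian $A_n$ we obtain less: the principle holds along subsequences, with a rate function of the same structure, but we do not show that different subsequences give the same rate function.

The proof starts from the Schur decomposition, which for $a=0$ and Hermitian $A_n$ gives the joint density found by \citet{FK}. We read that density as the law of a Coulomb gas in which every particle is a small Gaussian perturbation of a hidden centre. This system is analysed by the weak convergence method of \citet{DE}, which \citet{DLR} applied to Coulomb gases in an external field. No bound on the density of the centres is required, because the Gaussian perturbations alone keep the particles apart.

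Section~\ref{SectLDP} contains the large deviation principle for Coulomb gases with random centres. In Section~\ref{SectGinibre} we verify its hypotheses for the matrices \eqref{EqModel}; the main result is Theorem~\ref{ThMain}. In Section~\ref{SectReal} we show that the real parts of the eigenvalues of $H+i\sqrt b\,W$ are distributed exactly as the diagonal entries of $H$ in the eigenbasis of $H+\sqrt b\,W$. In Section~\ref{SectZero} we identify the zero of the rate function. The appendix collects the variational formula and three auxiliary results.

\section{General large deviation principle}\label{SectLDP}

For a Polish space $\mathcal X$, let $\PP(\mathcal X)$ be the set of probability measures on $\mathcal X$ with the weak topology. For $x\in\mathcal X^n$, set $L_x\doteq\frac1n\sum_j\delta_{x_j}$. Write $\Delta(z)\doteq\prod_{j<l}(z_l-z_j)$, and $f_\#\pi$ for the image of $\pi$ under a map $f$. We make the following assumptions.
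\begin{description}
\item[H1] The parameters satisfy $a,b\ge0$ and $\tau\doteq a+b>0$.
\item[H2] The set $K\subset\C$ is compact, and $P_n$ is a Borel measure on $K^n$ with $0<P_n(K^n)\le1$.
\item[H3] There is a lower semicontinuous $S\colon\PP(K)\to[0,\infty]$, not identically infinite, such that for all continuous $G\colon\PP(K)\to\R$,
\[
\lim_{n\to\infty}-\frac1{n^2}\log\int e^{-n^2G(L_c)}P_n(dc)=\inf_{\PP(K)}\{S+G\}.
\]
\end{description}
Let $E\doteq K\times\R^2$. For $(c,g)\in E$ with $g=(u,v)$, put
\[
\zeta(c,g)\doteq c+\sqrt a\,u+i\sqrt b\,v .
\]
Let $\gamma_n$ be the law on $(\R^2)^n$ of $2n$ independent $N(0,1/n)$ variables, and let $M_n\doteq P_n\otimes\gamma_n$, regarded as a measure on $E^n$. On $E^n$ define
\[
z_j\doteq\zeta(c_j,g_j),\qquad \pi_n\doteq\frac1n\sum_{j=1}^n\delta_{(c_j,g_j)} .
\]
For $\pi\in\PP(E)$ with first marginal $\pi_1\in\PP(K)$, set
\begin{equation}\label{EqJ}
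J(\pi)\doteq S(\pi_1)+\frac12\int|g|^2d\pi+\EE(\zeta_\#\pi)
\end{equation}
if $\int|g|^2d\pi<\infty$, and $J(\pi)\doteq\infty$ otherwise.

\begin{remark}
One of $a$, $b$ may vanish, and $P_n$ may be singular. This will be needed, since for Hermitian deformations the centres $c_j$ are real and have a deterministic sum.
\end{remark}

\begin{theorem}\label{ThGeneral}
Assume H1--H3. Then $J$ has compact sublevel sets and a finite minimum, and for every $F\in\mathbf C_b(\PP(E))$,
\[
v_n\doteq-\frac1{n^2}\log\int|\Delta(z)|^2e^{-n^2F(\pi_n)}dM_n\;\longrightarrow\;\inf_{\PP(E)}\{J+F\}.
\]
If H3 holds only along a subsequence, then so does the conclusion.
\end{theorem}

Let $\RR(Q\|M)\doteq\int\log\frac{dQ}{dM}\,dQ$ denote relative entropy. Since $|\Delta(z)|^4$ is $M_n$-integrable, Lemma~\ref{LemVar} gives
\begin{equation}\label{EqRep}
v_n=\min_Q\Bigl\{\frac1{n^2}\RR(Q\|M_n)+\E_Q\Bigl[F(\pi_n)-\frac1{n^2}\sum_{j\ne l}\log|z_j-z_l|\Bigr]\Bigr\},
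\end{equation}
the minimum being over probability measures $Q$ of finite relative entropy.

We also need approximations of $J$ from below. For integers $k\ge2$ let
\begin{gather*}
G_k(\nu)\doteq k\wedge\inf_{\nu'}\{S(\nu')+k\WW(\nu,\nu')\},\\
\psi_k(c,g,c',g')\doteq\frac{1-1/k}{4}\bigl(|g|^2+|g'|^2\bigr)-\log\bigl(|\zeta(c,g)-\zeta(c',g')|\vee e^{-k}\bigr),
\end{gather*}
and $J_k(\pi)\doteq G_k(\pi_1)+\iint\psi_k\,d\pi d\pi$. The functions $G_k$ are continuous and nonnegative, and they increase to $S$. From $|z-z'|^2\le(1+|z|^2)(1+|z'|^2)$ we get $\psi_k\ge\frac1{16}(|g|^2+|g'|^2)-C$, with $C$ independent of $k$. As $\psi_k$ is continuous, $J_k$ is lower semicontinuous. Moreover,
\begin{equation}\label{EqJk}
J_k(\pi)\ge\frac18\int|g|^2d\pi-C,\qquad J_k(\pi)\uparrow J(\pi)\quad\text{as }k\to\infty .
\end{equation}

\begin{proof}[Proof of the lower bound.]
We show $\liminf v_n\ge\inf\{J+F\}$. Passing to a subsequence, we may assume that $v_n$ converges to its lower limit and is bounded above. Let $Q_n$ attain the minimum in \eqref{EqRep}.

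Apply inequality \eqref{EqDV} to the function $n^2G_k(L_c)+(1-\frac1k)\frac n2\sum_j|g_j|^2$. The exponential of its second term has $\gamma_n$-integral $k^n$. Hence
\begin{multline*}
\frac1{n^2}\RR(Q_n\|M_n)\ge\E_{Q_n}\Bigl[G_k(L_c)+\frac{1-1/k}2\int|g|^2d\pi_n\Bigr]\\
-\frac1{n^2}\log\int e^{n^2G_k(L_c)}dP_n-\frac{\log k}n .
\end{multline*}
By H3, the normalized logarithm of the integral converges to $\sup\{G_k-S\}\le0$. Furthermore,
\[
\frac1{n^2}\sum_{j\ne l}\log|z_j-z_l|\le\frac1{n^2}\sum_{j,l}\log\bigl(|z_j-z_l|\vee e^{-k}\bigr)+\frac kn .
\]
Inserting both estimates in \eqref{EqRep}, we obtain for each fixed $k$
\begin{equation}\label{EqLower}
v_n\ge\E_{Q_n}\bigl[F(\pi_n)+J_k(\pi_n)\bigr]-o(1).
\end{equation}

By \eqref{EqJk} and \eqref{EqLower}, the expectations $\E_{Q_n}\int|g|^2d\pi_n$ are bounded. The sublevel sets of $\pi\mapsto\int|g|^2d\pi$ are compact in $\PP(E)$, so the laws of $\pi_n$ under $Q_n$ are tight. Along a further subsequence, $\pi_n$ converges in distribution to a random measure $\pi$. Since $F+J_k$ is lower semicontinuous and bounded below, \eqref{EqLower} yields $\lim v_n\ge\E[F(\pi)+J_k(\pi)]$ for every $k$. By monotone convergence,
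\[
\lim v_n\ge\E[F(\pi)+J(\pi)]\ge\inf\{J+F\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound.]
Fix $\pi$ with $J(\pi)<\infty$, put $\mu\doteq\zeta_\#\pi$, and let $\delta>0$. We construct a competitor in \eqref{EqRep}.

Let $\epsilon>0$ and apply H3 with $G=k\WW(\cdot,\pi_1)$, where $k\epsilon>S(\pi_1)$. The integral in H3 is at least $e^{-n^2(S(\pi_1)+o(1))}$, whereas the set $\{\WW(L_c,\pi_1)\ge\epsilon\}$ contributes at most $e^{-n^2k\epsilon}$. By a diagonal argument there are $\epsilon_n\to0$ such that
\[
B_n\doteq\{c:\WW(L_c,\pi_1)<\epsilon_n\}\quad\text{satisfies}\quad P_n(B_n)\ge e^{-n^2(S(\pi_1)+o(1))}.
\]
Choose points $(\bar c^{\,n}_j,\bar g^n_j)\in E$, $j\le n$, whose empirical measures converge to $\pi$ in $\WW$. For $c\in B_n$ let $\sigma$ be the first permutation, in a fixed enumeration, that minimizes $\sum_j|c_j-\bar c^{\,n}_{\sigma(j)}|^2$. Then the empirical measure $\bar\pi_n$ of the points $(c_j,\bar g^n_{\sigma(j)})$ converges to $\pi$ in $\WW$, uniformly in $c\in B_n$.

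Define $Q_n$ by drawing $c$ from $P_n(\cdot\cap B_n)/P_n(B_n)$ and setting
\[
g_j\doteq\bar g^n_{\sigma(j)}+\delta N_j,
\]
where the $N_j$ are independent standard Gaussian vectors in $\R^2$. By the chain rule,
\[
\RR(Q_n\|M_n)=-\log P_n(B_n)+\sum_{j=1}^n\Bigl(\frac n2|\bar g^n_j|^2+n\delta^2-1-\log(n\delta^2)\Bigr).
\]
Consequently,
\begin{equation}\label{EqUp1}
\limsup_{n\to\infty}\frac1{n^2}\RR(Q_n\|M_n)\le S(\pi_1)+\frac12\int|g|^2d\pi+\delta^2 .
\end{equation}

To treat the interaction, let $\omega\doteq\sqrt2\,\delta(\sqrt a\,N+i\sqrt b\,N')$ with $N$, $N'$ independent standard normal, and let $k_\delta(z)\doteq\E\log|z+\omega|$. By H1, the real or the imaginary part of $\omega$ has a bounded density. The negative parts of $\log|z+\omega|$ are therefore bounded in $L^2$, uniformly in $z$. It follows that $k_\delta$ is continuous and $|k_\delta(z)|\le C_\delta+\log(1+|z|)$.

Given $c$ and $j\ne l$, the conditional mean of $\log|z_j-z_l|$ is $k_\delta(\bar z_j-\bar z_l)$, where $\bar z_j\doteq\zeta(c_j,\bar g^n_{\sigma(j)})$. The uniform convergence of $\bar\pi_n$ in $\WW$ thus implies
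\begin{equation}\label{EqUp2}
\lim_{n\to\infty}\E_{Q_n}\Bigl[-\frac1{n^2}\sum_{j\ne l}\log|z_j-z_l|\Bigr]=-\iint k_\delta(z-z')\,d\mu d\mu\le\EE(\mu).
\end{equation}
The last inequality is Lemma~\ref{LemEnergy} for $\mu$ and its translate by $\omega$, averaged over $\omega$.

Finally, $\WW^2(\pi_n,\bar\pi_n)\le\frac{\delta^2}n\sum_j|N_j|^2$, which tends to $2\delta^2$ in probability. Together with \eqref{EqRep}, \eqref{EqUp1} and \eqref{EqUp2}, this shows
\[
\limsup_{n\to\infty}v_n\le J(\pi)+\delta^2+\sup\{F(\pi'):\WW(\pi',\pi)\le2\delta\}.
\]
It remains to let $\delta\to0$ and to minimize over $\pi$.
\end{proof}

\begin{proof}[Compactness of the sublevel sets.]
By \eqref{EqJk}, $J$ is lower semicontinuous and bounded below, and $\int|g|^2d\pi$ is bounded on its sublevel sets. These sets are therefore compact. By H1, $J$ is finite at the product of a measure $\nu$ with $S(\nu)<\infty$ and the standard Gaussian law on $\R^2$. Hence its minimum is finite.
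\end{proof}

\section{Deformed Ginibre matrices}\label{SectGinibre}

We now apply Theorem~\ref{ThGeneral} to the matrices \eqref{EqModel}. Besides H1, we consider two assumptions.
\begin{description}
\item[A1] There is $r<\infty$ such that the operator norms satisfy $\|A_n\|\le r$ for all $n$.
\item[A2] The matrices $A_n$ are Hermitian, and their empirical spectral measures converge weakly to $\alpha$.
\end{description}
Let $K\doteq\{c\in\C:|c|\le r\}$; under A2 we take $K\doteq[-r,r]$ instead. Given $S$ as in H3, define
\begin{equation}\label{EqI}
I_S(\mu)\doteq\EE(\mu)+\inf_{\{\pi\in\PP(E):\,\zeta_\#\pi=\mu\}}\Bigl\{S(\pi_1)+\frac12\int|g|^2d\pi\Bigr\}+\frac12\log\tau-\frac34
\end{equation}
if $\mu\in\PP(\C)$ has a finite second moment, and $I_S(\mu)\doteq\infty$ otherwise. The infimum over the empty set is $\infty$.

To describe $S$ under A2 we use Theorem~1.1 of \citet{GZ02}, in the following form. If $\theta^n\in\R^n$ have uniformly bounded entries and $L_{\theta^n}\to\rho$, then
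\begin{equation}\label{EqHCIZ}
\Lambda_n(\theta^n)\doteq\frac1{n^2}\log\int e^{n\Tr(\diag(\theta^n)U^*A_nU)}dU\;\longrightarrow\;\Lambda(\rho,\alpha),
\end{equation}
where $dU$ is the Haar probability on the unitary group and the limit depends only on $\rho$ and $\alpha$. Let $q_\nu$ denote the nondecreasing quantile function of a measure $\nu$ on $\R$. For $\nu\in\PP([-r,r])$ set
\begin{equation}\label{EqSalpha}
S_\alpha(\nu)\doteq\sup_\rho\Bigl\{\int_0^1q_\rho\,q_\nu\,dt-\Lambda(\rho,\alpha)\Bigr\},
\end{equation}
the supremum being over compactly supported $\rho\in\PP(\R)$.

\begin{theorem}\label{ThMain}
Assume H1, A1 and A2. Then the empirical eigenvalue measures $\mu_n$ of $X_n$ satisfy the large deviation principle on $\PP(\C)$ at speed $n^2$ with the good rate function $I=I_S$, where
\begin{equation}\label{EqS}
S(\nu)=S_\alpha(\nu)+\frac{m_2(\alpha)-m_2(\nu)}{2\tau}.
\end{equation}
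\end{theorem}

\begin{remark}
Let $\mu^{\re}$ be the image of $\mu$ under $z\mapsto\re z$. If $a,b>0$, then $g$ is determined by $c$ and $\zeta(c,g)$, and the infimum in \eqref{EqI} equals
\[
\frac1{2b}\int(\im z)^2d\mu+\inf_\nu\Bigl\{\frac1{2a}\WW^2(\mu^{\re},\nu)+S(\nu)\Bigr\}.
\]
For $a=b=\frac12$ this gives \eqref{EqIntroRate}. If $a=0$, the infimum over $\nu$ is replaced by $S(\mu^{\re})$, taken to be infinite unless $\mu^{\re}$ is carried by $[-r,r]$.
\end{remark}

\begin{theorem}\label{ThSub}
Assume H1 and A1 only. Then every subsequence has a further subsequence along which $\mu_n$ satisfies the large deviation principle at speed $n^2$ with a good rate function of the form $I_S$. If $a,b>0$, any such rate function is finite exactly at the measures with finite second moment and finite logarithmic energy.
\end{theorem}

Both theorems follow from Theorem~\ref{ThGeneral} once the measures $P_n$ are identified. For unitary $U$ write $B=U^*A_nU$, and define $P_n$ by
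\begin{equation}\label{EqPn}
\int f\,dP_n\doteq\int f(B_{11},\dots,B_{nn})\exp\Bigl(-\frac n\tau\sum_{j<l}|B_{lj}|^2\Bigr)dU .
\end{equation}
Under A1 the total mass of $P_n$ lies between $e^{-n^2r^2/\tau}$ and $1$, so that H2 holds.

\begin{lemma}\label{LemDensity}
Assume H1, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $X_n$. For every bounded, continuous and symmetric $f\colon\C^n\to\R$,
\begin{equation}\label{EqDensity}
\E[f(\lambda)]=\frac1{Z_n}\int f(z)\,|\Delta(z)|^2dM_n,\qquad Z_n\doteq\Bigl(\frac\tau n\Bigr)^{n(n-1)/2}\prod_{k=1}^nk!\,.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $(a,b)$ on $\{a+b>0\}$, so we may assume $a,b>0$. Up to a constant that does not depend on $A_n$, the density of $X_n$ at $X$ is
\[
\exp\Bigl(-\frac n{2a}\Tr\Bigl(\frac{Y+Y^*}2\Bigr)^2-\frac n{2b}\Tr\Bigl(\frac{Y-Y^*}{2i}\Bigr)^2\Bigr),\qquad Y=X-A_n .
\]
Write $X=U(\diag(z)+T)U^*$ with $T$ strictly upper triangular. Lebesgue measure $dX$ is the image of a constant multiple of $|\Delta(z)|^2dz\,dT\,dU$; see Section~6.3 in \citet{HKPV}. In these variables, $U^*YU=\diag(z)+T-B$. Its diagonal entries contribute the factor
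\[
\exp\Bigl(-\frac n{2a}\sum_j\bigl(\re(z_j-B_{jj})\bigr)^2-\frac n{2b}\sum_j\bigl(\im(z_j-B_{jj})\bigr)^2\Bigr).
\]
This is proportional to the density of the points $\zeta(B_{jj},g_j)$ under $\gamma_n$. For $j<l$, put $t=T_{jl}-B_{jl}$ and $\beta=\overline{B_{lj}}$. Integration over $T_{jl}$ gives
\[
\int_\C\exp\Bigl(-\frac n{4a}|t-\beta|^2-\frac n{4b}|t+\beta|^2\Bigr)dt=\mathrm{const}\cdot\exp\Bigl(-\frac n\tau|\beta|^2\Bigr).
\]
This proves \eqref{EqDensity} with a constant $Z_n$ that does not depend on $A_n$. Taking $A_n=0$ and $f=1$, we find its value from Lemma~\ref{LemVandermonde}.
\end{proof}

By Stirling's formula, $n^{-2}\log Z_n\to\frac12\log\tau-\frac34$. Suppose that H3 holds for the measures \eqref{EqPn}. Since $\zeta_\#\pi_n=L_z$ and $\pi\mapsto\zeta_\#\pi$ is continuous, Lemma~\ref{LemDensity} and Theorem~\ref{ThGeneral} give
\[
\lim_{n\to\infty}-\frac1{n^2}\log\E\bigl[e^{-n^2F(\mu_n)}\bigr]=\inf_{\PP(\C)}\{I_S+F\},\qquad F\in\mathbf C_b(\PP(\C)).
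\]
The choice $F=0$ shows that $\inf I_S=0$. The sublevel sets of $I_S$ are continuous images of sublevel sets of $J$, hence compact. It thus remains to verify H3.

\begin{proof}[Hypothesis H3 under A1 and A2.]
Since $B$ is Hermitian, $2\sum_{j<l}|B_{lj}|^2=\Tr A_n^2-\sum_jB_{jj}^2$. Hence $P_n$ is the law of the diagonal $c$ of $B$ under Haar measure, multiplied by
\begin{equation}\label{EqWeight}
\exp\Bigl(-\frac{n^2}{2\tau}\Bigl(\frac1n\Tr A_n^2-m_2(L_c)\Bigr)\Bigr).
\end{equation}
We have $\frac1n\Tr A_n^2\to m_2(\alpha)$, and $m_2$ is continuous on $\PP([-r,r])$. By Lemma~\ref{LemDiag}, $L_c$ satisfies the Laplace principle under Haar measure with rate function $S_\alpha$. This yields H3 with $S$ given by \eqref{EqS}. The function $S$ is nonnegative because $P_n$ has mass at most one. Theorem~\ref{ThMain} follows.
\end{proof}

\begin{proof}[Hypothesis H3 along subsequences under A1.]
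The functionals
\[
G\mapsto-\frac1{n^2}\log\int e^{-n^2G(L_c)}dP_n
\]
are $1$-Lipschitz on the separable space $\mathbf C(\PP(K))$, and their values at $G=0$ are bounded. They therefore converge pointwise along a subsequence of any given subsequence. Since $\PP(K)$ is compact, Bryc's inverse Varadhan lemma \citep[Theorem~4.4.2]{DZ}, applied to the normalized measures, shows that the limit has the form required in H3. If $a,b>0$, the infimum in \eqref{EqI} is finite for every $\mu$ with finite second moment. Theorem~\ref{ThSub} follows.
\end{proof}

\section{Two applications}

Both applications use the fact, proved in Lemma~\ref{LemVandermonde}, that the $\gamma_n$-integral of $|\Delta(z)|^2$ depends on $a$ and $b$ only through $\tau=a+b$. Since the same is true of $P_n$, the law of the centres in a non-Hermitian model coincides with their law in a Hermitian one.

\subsection{Real parts of the eigenvalues}\label{SectReal}

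\citet{HH} observed that the Brown measure of a self-adjoint element plus an imaginary semicircular element is carried, by a function of the real part, to the law of the same element plus a real semicircular element. The next result relates the two models exactly, in every dimension.

\begin{theorem}\label{ThReal}
Let $H$ be an $n\times n$ Hermitian matrix, deterministic or independent of the GUE matrix $W$, and let $b>0$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $H+i\sqrt b\,W$, and let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $H+\sqrt b\,W$. Then
\[
\sum_{j=1}^n\delta_{\re\lambda_j}\qquad\text{and}\qquad\sum_{j=1}^n\delta_{\langle e_j,He_j\rangle}
\]
have the same law.
\end{theorem}

\begin{proof}
By conditioning, we may take $H$ deterministic. Define $P_n$ by \eqref{EqPn} with $A_n=H$ and $\tau=b$, and let $\xi$ have $n$ independent $N(0,1/n)$ coordinates. Apply Lemma~\ref{LemDensity} with $a=0$. Then $\re z_j=c_j$, so the real parts, in random order, have law proportional to
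\[
\E\bigl[|\Delta(c+i\sqrt b\,\xi)|^2\bigr]\,P_n(dc).
\]

On the other hand, write $H+\sqrt b\,W=U\diag(\theta)U^*$, with the eigenvalues in random order and the eigenvectors carrying random phases. By Weyl's integration formula, $(\theta,U)$ has density proportional to
\[
\Delta(\theta)^2\exp\Bigl(-\frac n{2b}\Tr\bigl(\diag(\theta)-B\bigr)^2\Bigr),\qquad B=U^*HU .
\]
With $c_j=B_{jj}=\langle e_j,He_j\rangle$, the trace equals $|\theta-c|^2+2\sum_{j<l}|B_{lj}|^2$. Integrating over $\theta$, we see that $c$ has law proportional to
\[
\E\bigl[\Delta(c+\sqrt b\,\xi)^2\bigr]\,P_n(dc).
\]
The two expectations agree by Lemma~\ref{LemVandermonde}.
\end{proof}

Taking $H=A_n+\sqrt a\,W_n$ with $A_n$ Hermitian, we obtain the law of the real parts of the eigenvalues of $X_n$ for all $a\ge0$ and $b>0$.

\subsection{The zero of the rate function}\label{SectZero}

Let $\rho$ be the free convolution of $\alpha$ with the semicircle law of variance $\tau$. It is the limiting spectral measure of $A_n+\sqrt\tau\,W_n$ \citep{Pa}.

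\begin{theorem}\label{ThZero}
Assume H1, A1 and A2. There is a bounded function $T$, unique up to $\rho$-null sets, such that for all $f\in\mathbf C_c^1(\R)$,
\begin{equation}\label{EqT}
\int\bigl(\theta-T(\theta)\bigr)f(\theta)\,d\rho=\tau\iint\frac{f(\theta)-f(\theta')}{\theta-\theta'}\,d\rho(\theta)d\rho(\theta').
\end{equation}
The rate function $I$ has a unique zero $\mu_*$, which is the unique minimizer of
\begin{equation}\label{EqProx}
\mu\mapsto\EE(\mu)+\inf\Bigl\{\frac12\int|g|^2d\pi:\ \pi_1=T_\#\rho,\ \zeta_\#\pi=\mu\Bigr\}.
\end{equation}
In particular, $\mu_n\to\mu_*$ almost surely, and for every neighbourhood $O$ of $\mu_*$ there is $\kappa>0$ such that $\Prb(\mu_n\notin O)\le e^{-\kappa n^2}$ for large $n$.
\end{theorem}

\begin{proof}
Write $J_{a,b}$ for the functional \eqref{EqJ} with $S$ as in \eqref{EqS}. By Theorem~\ref{ThGeneral}, $J_{a,b}-\min J_{a,b}$ is the rate function of $\pi_n$ under the probability measure $Z_n^{-1}|\Delta(z)|^2M_n$. Under that measure the law of $c$ depends only on $\tau$. By the contraction principle and uniqueness of rate functions, the set
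\[
\mathcal Z\doteq\{\pi_1:\pi\text{ minimizes }J_{a,b}\},
\]
which is the zero set of the rate function of $L_c$, also depends only on $\tau$.

We determine $\mathcal Z$ in the Hermitian case $(a,b)=(\tau,0)$. For every Lipschitz function $f$, the probability that $\int f\,d\mu_n$ deviates from its mean by a fixed amount is exponentially small in $n^2$, by Gaussian concentration \citep{GZ00}. The large deviation lower bound then shows that $\rho$ is the only zero of $I$.

Let $\pi$ minimize $J_{\tau,0}$ and put $\theta=c+\sqrt\tau\,u$. Then $v=0$ almost everywhere and $\theta$ has law $\rho$. This law has finite energy, hence no atoms. Once $\pi_1$ and $\rho$ are fixed, $J_{\tau,0}$ depends on the coupling of $c$ and $\theta$ only through $\int(\theta-c)^2d\pi/(2\tau)$. The coupling is therefore the monotone one, and $c=T(\theta)$ for a nondecreasing bounded function $T$.

Now let $f\in\mathbf C_c^1(\R)$ and replace $u$ by $u+\epsilon f(\theta)/\sqrt\tau$. For small $|\epsilon|$, this changes $J_{\tau,0}$ by
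\[
\frac\epsilon\tau\int(\theta-T(\theta))f(\theta)\,d\rho-\iint\log\Bigl(1+\epsilon\,\frac{f(\theta)-f(\theta')}{\theta-\theta'}\Bigr)d\rho d\rho+O(\epsilon^2).
\]
Minimality gives \eqref{EqT}, which determines $T$ almost everywhere. Hence $\mathcal Z=\{T_\#\rho\}$.

We return to general $(a,b)$. All minimizers of $J_{a,b}$ have first marginal $T_\#\rho$, so the zeros of $I$ are the minimizers of \eqref{EqProx}. Suppose that two minimizers $\pi$, $\pi'$ of $J_{a,b}$ have different images under $\zeta$. Their midpoint has the same first marginal and, by Lemma~\ref{LemEnergy}, a strictly smaller value of $J_{a,b}$. This is impossible, so the zero is unique. The remaining assertions follow from the large deviation upper bound and the Borel--Cantelli lemma.
\end{proof}

\begin{remark}
Equation~\eqref{EqT} is the weak form of
\[
T(\theta)=\theta-2\tau\,\mathrm{p.v.}\!\int\frac{d\rho(\theta')}{\theta-\theta'},
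\]
the optimal shrinkage function for additive Gaussian noise found by \citet{BABP}. If $a=0$, then $\mu_*^{\re}=T_\#\rho$. If $a=b$, then $\mu_*$ minimizes $\EE(\mu)+\WW^2(\mu,T_\#\rho)/\tau$.
\end{remark}

\begin{remark}
If $a,b>0$, then $X_n$ has the law of a matrix that converges in $*$-moments plus an independent multiple of a Ginibre matrix. For such sums the eigenvalue distribution converges to the Brown measure of the limit in $*$-moments \citep{Sn}. Thus $\mu_*$ is the Brown measure computed by \citet{HZ} and \citet{Ho}, and \eqref{EqProx} characterizes it variationally.
\end{remark}

\appendix
\section{Appendix}

We first recall the variational formula; cf.\ Section~1.4 in \citet{DE}. For a finite measure $M$, a probability measure $Q$ and a measurable function $\phi$ that is bounded below and satisfies $\int e^\phi dM<\infty$,
\begin{equation}\label{EqDV}
\RR(Q\|M)\ge\int\phi\,dQ-\log\int e^\phi dM .
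\end{equation}

\begin{lemma}\label{LemVar}
Let $h$ be measurable with values in $(-\infty,\infty]$ and $0<\int e^{-2h}dM<\infty$. Then
\[
-\log\int e^{-h}dM=\min_{\{Q:\,\RR(Q\|M)<\infty\}}\Bigl\{\RR(Q\|M)+\int h\,dQ\Bigr\}.
\]
\end{lemma}

\begin{proof}
By \eqref{EqDV}, the negative part of $h$ is integrable for every admissible $Q$. Let $M_h$ be the probability measure proportional to $e^{-h}M$. Its density is square-integrable, so it is admissible. The expression in braces equals $\RR(Q\|M_h)-\log\int e^{-h}dM$, which is smallest at $Q=M_h$.
\end{proof}

The next lemma is classical. Write $\EE(\mu,\mu')\doteq-\iint\log|z-z'|\,d\mu(z)d\mu'(z')$.

\begin{lemma}\label{LemEnergy}
If $\mu,\mu'\in\PP(\C)$ have finite second moments and finite energies, then $2\EE(\mu,\mu')\le\EE(\mu)+\EE(\mu')$, with equality only if $\mu=\mu'$.
\end{lemma}

\begin{proof}
We have $-\log x=\int_0^\infty(e^{-sx^2}-e^{-s})\frac{ds}{2s}$, and for fixed $x$ the integrand has constant sign. Since $\log^+|z-z'|$ is integrable, Fubini's theorem applies. The claim follows because the kernels $e^{-s|z-z'|^2}$ are strictly positive definite.
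\end{proof}

The following identity is a form of the Segal--Bargmann isometry.

\begin{lemma}\label{LemVandermonde}
Let $\xi$, $\eta$ be independent vectors with $n$ independent $N(0,1/n)$ coordinates. For $c\in\C^n$ and $a,b\ge0$,
\[
\E\bigl[|\Delta(c+\sqrt a\,\xi+i\sqrt b\,\eta)|^2\bigr]=\sum_{\kappa\in\mathbb N_0^n}\Bigl(\frac{a+b}n\Bigr)^{|\kappa|}\frac{|\partial^\kappa\Delta(c)|^2}{\kappa!}.
\]
For $c=0$ the right-hand side is the constant $Z_n$ of \eqref{EqDensity}.
\end{lemma}

\begin{proof}
The polynomial $\sum_j\partial_j^2\Delta$ is antisymmetric and has lower degree than $\Delta$, so it vanishes. Hence $p(\xi,\eta)\doteq\Delta(c+\sqrt a\,\xi+i\sqrt b\,\eta)$ is harmonic on $\R^{2n}$, as are all its derivatives. The Hermite expansion and the mean value property give
\[
\E|p|^2=\sum_{\kappa',\kappa''}\frac{|\E\,\partial_\xi^{\kappa'}\partial_\eta^{\kappa''}p|^2}{n^{|\kappa'|+|\kappa''|}\,\kappa'!\,\kappa''!}
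=\sum_{\kappa',\kappa''}\frac{a^{|\kappa'|}b^{|\kappa''|}\,|\partial^{\kappa'+\kappa''}\Delta(c)|^2}{n^{|\kappa'|+|\kappa''|}\,\kappa'!\,\kappa''!}.
\]
The binomial theorem now yields the formula. For $c=0$, only the $n!$ permutations $\kappa$ of $(0,\dots,n-1)$ contribute, and for these $|\partial^\kappa\Delta(0)|=\kappa!=\prod_{k<n}k!$.
\end{proof}

The last lemma is due to \citet{BGH}. We give a short proof based on log-concavity.

\begin{lemma}\label{LemDiag}
Assume A1 and A2, and let $c$ be the diagonal of $U^*A_nU$ with $U$ Haar distributed. Then $L_c$ satisfies the large deviation principle on $\PP([-r,r])$ at speed $n^2$ with good rate function $S_\alpha$.
\end{lemma}

\begin{proof}
The state space is compact, and $S_\alpha$ is nonnegative and lower semicontinuous. It therefore suffices to estimate the probabilities of small balls around a given $\nu$ \citep[Theorem~4.1.11]{DZ}. The vector $c$ is exchangeable, and $\E e^{n\langle\theta,c\rangle}=e^{n^2\Lambda_n(\theta)}$.

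\emph{Upper bound.} Fix a compactly supported $\rho$ and uniformly bounded vectors $\theta^n$ with nondecreasing entries and $L_{\theta^n}\to\rho$. If $\WW(L_c,\nu)<\epsilon$, then the nondecreasing rearrangement $c^\uparrow$ of $c$ satisfies
\[
\frac1n\langle\theta^n,c^\uparrow\rangle\ge\int_0^1q_\rho q_\nu\,dt-C_\rho\epsilon-o(1).
\]
A union bound over the $n!$ permutations, Chebyshev's inequality and \eqref{EqHCIZ} give
\[
\limsup_{n\to\infty}\frac1{n^2}\log\Prb\bigl(\WW(L_c,\nu)<\epsilon\bigr)\le-\int_0^1q_\rho q_\nu\,dt+\Lambda(\rho,\alpha)+C_\rho\epsilon .
\]
Let $\epsilon\to0$ and then optimize over $\rho$.

\emph{Lower bound.} Assume $S_\alpha(\nu)<\infty$, fix $\epsilon>0$, and choose $s>0$ with $\epsilon^2/(4s)>S_\alpha(\nu)$. Let $\xi$ be as in Lemma~\ref{LemVandermonde} and independent of $c$, and let $f$ be the density of $c+\sqrt s\,\xi$. It is smooth and positive.

We claim that $f$ is log-concave. If $A_n$ has simple spectrum, the eigenvalues of the leading principal minors of $U^*A_nU$ are uniformly distributed on the Gelfand--Tsetlin polytope \citep{Ba}. The vector $c$ is an affine function of these eigenvalues, so the claim follows from the theorem of \citet{Pr} on marginals of log-concave functions. Multiple eigenvalues are covered by passing to the limit.

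For $x\in[-r-1,r+1]^n$, put
\[
\theta=\theta(x)\doteq-\frac1n\nabla\log f(x)=\frac1s\bigl(x-\E[c\mid c+\sqrt s\,\xi=x]\bigr).
\]
Then $|\theta_j|\le(2r+1)/s$ for all $j$. The probability density
\[
f_\theta(y)\doteq f(y)\exp\Bigl(n\langle\theta,y\rangle-n^2\Lambda_n(\theta)-\frac{ns}2|\theta|^2\Bigr)
\]
is log-concave with vanishing gradient at $x$, so it is maximal at $x$. It is the density of $c'+s\theta+\sqrt s\,\xi$ for some random vector $c'\in[-r,r]^n$. For large $n$ it therefore gives mass at least $\frac12$ to a cube of side $2r+2$. Hence $f_\theta(x)\ge\frac12(2r+2)^{-n}$. By the rearrangement inequality,
\begin{equation}\label{EqDensLow}
\frac1{n^2}\log f(x)\ge\Lambda_n(\theta(x))-\int_0^1q_{L_{\theta(x)}}\,q_{L_x}\,dt-O(1/n),
\end{equation}
uniformly in $x$.

Choose $x^n\in[-r,r]^n$ with $L_{x^n}\to\nu$, and let $D_n\doteq x^n+[-\frac1n,\frac1n]^n$. For any sequence of points $x\in D_n$, the measures $L_{\theta(x)}$ are carried by a fixed compact interval and so converge along subsequences. By \eqref{EqHCIZ} and \eqref{EqSalpha}, the right-hand side of \eqref{EqDensLow} is at least $-S_\alpha(\nu)-o(1)$, uniformly on $D_n$. As $D_n$ has volume $(2/n)^n$,
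\[
\Prb\bigl(c+\sqrt s\,\xi\in D_n\bigr)\ge e^{-n^2(S_\alpha(\nu)+o(1))}.
\]
On the other hand, $\Prb(s|\xi|^2>n\epsilon^2)\le2^{n/2}e^{-n^2\epsilon^2/(4s)}$, which is negligible in comparison by the choice of $s$. If $c+\sqrt s\,\xi\in D_n$ and $s|\xi|^2\le n\epsilon^2$, then $\WW(L_c,\nu)<2\epsilon$ for large $n$. We conclude that
\[
\liminf_{n\to\infty}\frac1{n^2}\log\Prb\bigl(\WW(L_c,\nu)<2\epsilon\bigr)\ge-S_\alpha(\nu).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Baryshnikov(2001)]{Ba}
Yu.~Baryshnikov. GUEs and queues. \emph{Probab. Theory Related Fields}, 119:256--274, 2001.

\bibitem[Belinschi et~al.(2022)]{BGH}
S.~Belinschi, A.~Guionnet, and J.~Huang. Large deviation principles via spherical integrals. \emph{Probab. Math. Phys.}, 3:543--625, 2022.

\bibitem[Ben~Arous and Zeitouni(1998)]{BZ}
G.~Ben~Arous and O.~Zeitouni. Large deviations from the circular law. \emph{ESAIM Probab. Statist.}, 2:123--134, 1998.

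\bibitem[Bourgade and Dubach(2020)]{BD}
P.~Bourgade and G.~Dubach. The distribution of overlaps between eigenvectors of Ginibre matrices. \emph{Probab. Theory Related Fields}, 177:397--464, 2020.

\bibitem[Bun et~al.(2016)]{BABP}
J.~Bun, R.~Allez, J.-P.~Bouchaud, and M.~Potters. Rotational invariant estimator for general noisy matrices. \emph{IEEE Trans. Inform. Theory}, 62:7475--7490, 2016.

\bibitem[Collins et~al.(2026)]{CKMYZ}
B.~Collins, Y.~Kitagawa, A.~Miyagawa, W.~Yuan, and P.~Zhong. Brown measures and spectral convergence for arbitrary GUE polynomials. arXiv:2611.12785, 2026.

\bibitem[Dembo and Zeitouni(1998)]{DZ}
A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, 2nd edition, 1998.

\bibitem[Dupuis and Ellis(1997)]{DE}
P.~Dupuis and R.~S.~Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem[Dupuis et~al.(2020)]{DLR}
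P.~Dupuis, V.~Laschos, and K.~Ramanan. Large deviations for configurations generated by Gibbs distributions with energy functionals consisting of singular interaction and weakly confining potentials. \emph{Electron. J. Probab.}, 25, 2020.

\bibitem[Fyodorov and Khoruzhenko(1999)]{FK}
Y.~V.~Fyodorov and B.~A.~Khoruzhenko. Systematic analytical approach to correlation functions of resonances in quantum chaotic scattering. \emph{Phys. Rev. Lett.}, 83:65--68, 1999.

\bibitem[Guionnet et~al.(2026)]{GHR}
A.~Guionnet, J.~Husson, and J.~Reker. Large deviations for the largest eigenvalue of a polynomial in Gaussian matrices. arXiv:2610.25353, 2026.

\bibitem[Guionnet and Zeitouni(2000)]{GZ00}
A.~Guionnet and O.~Zeitouni. Concentration of the spectral measure for large matrices. \emph{Electron. Comm. Probab.}, 5:119--136, 2000.

\bibitem[Guionnet and Zeitouni(2002)]{GZ02}
A.~Guionnet and O.~Zeitouni. Large deviations asymptotics for spherical integrals. \emph{J. Funct. Anal.}, 188:461--515, 2002. Addendum, 216:230--241, 2004.

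\bibitem[Hall and Ho(2022)]{HH}
B.~C.~Hall and C.-W.~Ho. The Brown measure of the sum of a self-adjoint element and an imaginary multiple of a semicircular element. \emph{Lett. Math. Phys.}, 112, 2022.

\bibitem[Han(2026)]{Han}
Y.~Han. Large deviations of the spectral radius of iid subgaussian random matrices. arXiv:2610.05498, 2026.

\bibitem[Ho(2022)]{Ho}
C.-W.~Ho. The Brown measure of the sum of a self-adjoint element and an elliptic element. \emph{Electron. J. Probab.}, 27, 2022.

\bibitem[Ho and Zhong(2023)]{HZ}
C.-W.~Ho and P.~Zhong. Brown measures of free circular and multiplicative Brownian motions with self-adjoint and unitary initial conditions. \emph{J. Eur. Math. Soc.}, 25:2163--2227, 2023.

\bibitem[Hough et~al.(2009)]{HKPV}
J.~B.~Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag. \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}. American Mathematical Society, 2009.

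\bibitem[Pastur(1972)]{Pa}
L.~A.~Pastur. On the spectrum of random matrices. \emph{Theoret. and Math. Phys.}, 10:67--74, 1972.

\bibitem[Petz and Hiai(1998)]{PH}
D.~Petz and F.~Hiai. Logarithmic energy as an entropy functional. \emph{Contemp. Math.}, 217:205--221, 1998.

\bibitem[Pr\'ekopa(1973)]{Pr}
A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.

\bibitem[\'Sniady(2002)]{Sn}
P.~\'Sniady. Random regularization of Brown spectral measure. \emph{J. Funct. Anal.}, 193:291--313, 2002.

\end{thebibliography}

\end{document}
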